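# Local foliations by area-constrained Willmore spheres: a short proof without Lyapunov–Schmidt reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikoma, Malchiodi and Mondino proved that a punctured neighbourhood of a non-degenerate critical point of the scalar curvature of a 3-manifold is foliated by area-constrained Willmore spheres. They also found the index of the leaves and proved uniqueness below energy $32\pi$. We give a short proof of the full theorem. One application of the implicit function theorem yields the centre, the shape and the Lagrange multiplier of the leaves together. The construction needs no reduced functional, no Schauder theory and no expansion of the metric beyond second order. As in the original proof, uniqueness uses the roundness theorem of Laurain and Mondino.

## 1. Introduction

Let $(M,g)$ be a smooth Riemannian 3-manifold with scalar curvature $\mathrm{Sc}$. For a closed surface $\Sigma$ with area $|\Sigma|$, unit normal $n$, second fundamental form $A$ and mean curvature $H=\operatorname{tr}A$, put
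$$W(\Sigma)=\int_\Sigma H^2\,d\sigma,\qquad E=\Delta H+H|\mathring A|^2+H\,\mathrm{Ric}(n,n).$$
Under a normal variation with speed $\phi$,
$$\delta H=-\Delta\phi-\big(|A|^2+\mathrm{Ric}(n,n)\big)\phi,\qquad \delta|\Sigma|=\int_\Sigma H\phi\,d\sigma,\qquad \delta W=-2\int_\Sigma E\phi\,d\sigma. \tag{1}$$

The surface is *area-constrained Willmore* if $E=\lambda H$ for a constant $\lambda$, that is, if it is critical for $W+2\lambda|\cdot|$. Its *index* is the index of the second variation of this functional on $\{\phi\in C^\infty(\Sigma):\int H\phi\,d\sigma=0\}$. Its *Hawking mass* is $|\Sigma|^{1/2}(16\pi-W)/(64\pi^{3/2})$.

**Theorem 1** ([IMM, Theorem 1.1]). *Let $P_0$ be a non-degenerate critical point of $\mathrm{Sc}$. There are $r_0>0$, a neighbourhood $U$ of $P_0$ and a diffeomorphism $F:S^2\times(0,r_0)\to U\setminus\{P_0\}$ with the following properties.*

**(a)** *Each $\Sigma_r=F(S^2,r)$ is an area-constrained Willmore sphere of area $4\pi r^2$.*

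**(b)** *In normal coordinates at $P_0$, the maps $r^{-1}F(\cdot,r)$ converge smoothly, as $r\to0$, to the unit sphere centred at the origin.*

**(c)** *$W(\Sigma_r)=16\pi-\frac{8\pi}{3}\mathrm{Sc}(P_0)r^2+O(r^3)$. If $\mathrm{Sc}(P_0)>0$, every $\Sigma_r$ has positive Hawking mass.*

**(d)** *If $P_0$ has index $3-k$ as a critical point of $\mathrm{Sc}$, every $\Sigma_r$ has index $k$.*

**(e)** *Let $V$ be a neighbourhood of $P_0$. Suppose $V\setminus\{P_0\}$ is foliated, in the same sense, by area-constrained Willmore spheres $\Sigma'_r$ of area $4\pi r^2$, $0<r<r_1$, with $\sup_r W(\Sigma'_r)<32\pi$. Then $\Sigma'_r=\Sigma_r$ for all small $r$.*

### Previous proofs

The proofs known to me all use a two-stage Lyapunov–Schmidt reduction, following Ye's work [Y] on constant mean curvature spheres.

- Ikoma, Malchiodi and Mondino [IMM] first solve the equation, for every centre, modulo a four-dimensional space that depends on the unknown. They then estimate a reduced functional and its derivatives in the centre and the radius, using the fourth-order expansion of the metric.
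- Lamm, Metzger and Schulze [LMS] independently obtained the foliation and a local uniqueness statement. They expand the Willmore operator of geodesic spheres to fourth order and use its linearisation in a curved background.
- The most economical route I know is described by Metsch [Mt, §3.3]. It uses the reduction with prescribed barycentre of Alessandroni and Kuwert [AK], carried out for spheres in Mattuschka's thesis. Metsch replaces the higher-order expansion by a symmetry argument, which shows that the curve of centres has zero initial velocity.

For energies close to $16\pi$, see also the position estimates of Metzger [Mz] and the uniqueness results of Peñuela Diaz [P].

### What is new

Regard the Lagrangian $L$ of the problem as a function of the scale $r$, the centre $p$, the shape $u$ and the multiplier $\lambda$. Before any equation is solved, and for every shape,
$$L=L_0(u,\lambda)+r^2K(r,p,u,\lambda),$$
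where $L_0$ is the Euclidean Lagrangian and $K$ is smooth. We replace the three translational components of the Willmore equation by $\partial_pK=0$. The resulting system is non-degenerate at $r=0$, so no reduction is needed. The proof is shorter than those above in four ways.

1. There is no reduced functional to construct or estimate, and there are no auxiliary multipliers to eliminate. The Willmore operator is linearised only at the Euclidean unit sphere. The only curvature computation is Lemma 2.
2. The index and the Hawking mass are obtained by differentiating the same identity.
3. The construction uses no elliptic estimates. Spherical harmonics invert the linearisation, and rotational symmetry gives smoothness.
4. The foliation property follows from the inverse function theorem at the single point $P_0$.

We also obtain uniqueness for individual spheres (Proposition 6), from which (e) follows.

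Several ingredients are borrowed. The moving normal coordinates are Ye's. The symmetry $r\mapsto-r$ is Metsch's. Deducing smoothness from a group action is Angenent's parameter trick [An]. The centre of mass is Karcher's [K], and is used in this context in [AK, Mz].

Apart from textbook facts, the proof of Theorem 1 quotes one result, the roundness theorem of Laurain and Mondino [LM]. It enters only in (e), where [IMM] use it for the same purpose.

## 2. The equations

Identify a neighbourhood of $P_0$ with a ball about $0\in\mathbb R^3$ by normal coordinates. Choose a smooth orthonormal frame $f_1,f_2,f_3$ equal to the coordinate frame at $0$, and put
$$e_p(x)=\exp_p\Big(\sum_i x^if_i(p)\Big).$$
Thus $e_0=\mathrm{id}$ and $e_p(0)=p$. Let $g_p(x)$ be the coefficient matrix of $e_p^*g$. For small $r$ *of either sign*, define the metric
$$g_{r,p}(x)=g_p(rx).$$
It is smooth in $(r,p,x)$. Since $g_p(0)=I$ and $Dg_p(0)=0$,
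$$g_{0,p}=I,\qquad \partial_rg_{r,p}\big|_{r=0}=0. \tag{2}$$

Let $\Delta_0$ and $dq$ be the Laplacian and area element of the unit sphere $S^2$. Let $\mathcal H^m$ be the Sobolev space on $S^2$ with the $O(3)$-invariant norm $\|u\|_m=\|(1-\Delta_0)^{m/2}u\|_{L^2}$. For small $u\in\mathcal H^6\subset C^4$, put
$$S_u=\{(1+u(q))q:q\in S^2\}.$$
Geometric quantities of $S_u$ are computed in the metric $g_{r,p}$, with the outer normal, and are regarded as functions of $q$. Define
$$L(r,p,u,\lambda)=W(S_u)+2\lambda\big(|S_u|-4\pi\big).$$

For $r>0$, the map $x\mapsto e_p(rx)$ is an isometry from $g_{r,p}$ to $r^{-2}g$. So, in terms of the surface $\Sigma=\Sigma(r,p,u):=e_p(rS_u)$ in $(M,g)$,
$$L=W(\Sigma)+2\lambda r^{-2}|\Sigma|-8\pi\lambda. \tag{3}$$

The function $L$ is the integral over $S^2$ of a smooth function of $r,p,\lambda$ and the 2-jet of $u$. The integrand depends on $(r,p)$ only through $g_{r,p}$ and its first $x$-derivatives. By (2), at $r=0$ it is independent of $p$ and has zero $r$-derivative. Taylor's formula with integral remainder therefore gives
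$$L(r,p,u,\lambda)=L_0(u,\lambda)+r^2K(r,p,u,\lambda), \tag{4}$$
where $K$ is again the integral of a smooth function of $r,p,\lambda$ and the 2-jet of $u$.

**Lemma 2.** $K(0,p,0,0)=-\frac{8\pi}{3}\mathrm{Sc}(p)$.

*Proof.* The geodesic sphere of radius $r$ about $p$ has area element $J\,dq$ and mean curvature $H=\partial_rJ/J$, where $J=r^2\sqrt{\det g_p(rq)}$. The standard expansion $\sqrt{\det g_p(x)}=1-\frac16\mathrm{Ric}_p(x,x)+O(|x|^3)$ gives the Taylor expansion $\sqrt J=r-\frac1{12}r^3\mathrm{Ric}_p(q,q)+O(r^4)$. Hence
$$H^2J=4\big(\partial_r\sqrt J\big)^2=4-2r^2\,\mathrm{Ric}_p(q,q)+O(r^3).$$
Now integrate, using $\int_{S^2}\mathrm{Ric}_p(q,q)\,dq=\frac{4\pi}3\mathrm{Sc}(p)$. ∎

Let $\Pi$ be the $L^2(dq)$-orthogonal projection whose kernel consists of the linear functions $a\cdot q$. Put $X=\Pi\,C^\infty(S^2)$. The next lemma says that moving the centre supplies the directions missing from $X$.

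**Lemma 3.** *Let $(r,p,u)$ be small, with $r>0$ and $u$ smooth. The map sending $(a,v)\in\mathbb R^3\times X$ to the normal speed of $t\mapsto\Sigma(r,p+ta,u+tv)$ at $t=0$ is a linear bijection onto $C^\infty(S^2)$.*

*Proof.* Differentiating $e_p(r(1+u)q)$ shows that the normal speed is $\psi_a+r\omega v$, where
$$\psi_a=g\big((\partial_pe_p)a,n\big),\qquad \omega=g\big((De_p)q,n\big).$$
The derivatives of $e_p$ are evaluated at $r(1+u)q$. As $(r,p,u)\to0$, the matrices $\partial_pe_p$, $De_p$ and $g$ tend to $I$, and $n\to q$. So $\omega\to1$ and $\psi_a\to a\cdot q$ uniformly.

Consequently the linear part of $\psi_a/\omega$ is an invertible linear function of $a$. Given $\phi$, the linear part of the equation $\phi/\omega=\psi_a/\omega+rv$ thus determines $a$, and the remaining part determines $v\in X$. ∎

By (1),
$$\partial_uL\cdot v=\int_{S^2}Gv\,dq,\qquad\text{where}\quad G=2(\lambda H-E)\,g_{r,p}(q,n)\,\frac{d\sigma}{dq}.$$
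For $z=(p,u,\lambda)$ near $0$ in $\mathbb R^3\times\mathcal H^6\times\mathbb R$, define
$$\mathcal F(r,z)=\Big(\partial_pK,\ \ \Pi G,\ \ |S_u|-4\pi,\ \ \int_{S_u}x\,d\sigma\Big)\ \in\ \mathbb R^3\times\Pi\mathcal H^2\times\mathbb R\times\mathbb R^3. \tag{5}$$
This map is smooth. Indeed, $G$ is a smooth function of $r,p,\lambda$ and the 4-jet of $u$, and composition with a smooth function is a smooth operation on $\mathcal H^m$ for $m>1$.

Let $r>0$ and let $u$ be smooth. Since $\partial_pL=r^2\partial_pK$, the first two components of $\mathcal F$ vanish exactly when $L$ is stationary in all directions $(a,v)\in\mathbb R^3\times X$. By (3) and Lemma 3,
$$\partial_pK=0\ \text{ and }\ \Pi G=0\quad\Longleftrightarrow\quad \Sigma(r,p,u)\ \text{satisfies}\ E=\lambda r^{-2}H. \tag{6}$$
The third component vanishes when $\Sigma(r,p,u)$ has area $4\pi r^2$. The fourth normalises $p$ to be its centre of mass.

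## 3. Solving the equations

**Proposition 4.** *There are $r_0>0$ and a small ball $\mathcal B$ about $0$ in $\mathbb R^3\times\mathcal H^6\times\mathbb R$ such that, for $|r|<r_0$, the map $\mathcal F(r,\cdot)$ has exactly one zero $z(r)=(p(r),u_r,\lambda(r))$ in $\mathcal B$. It depends smoothly on $r$, and $z(0)=0$. Moreover, $(q,r)\mapsto u_r(q)$ is smooth and $p(-r)=p(r)$.*

*Proof.* **Linearisation.** Since $d\,\mathrm{Sc}(P_0)=0$, Lemma 2 gives $\mathcal F(0,0)=0$. At $r=0$ the last three components of $\mathcal F$ are Euclidean and do not depend on $p$. So $D_z\mathcal F(0,0)$ is block triangular. By Lemma 2 its first diagonal block is $-\frac{8\pi}3\mathrm{Hess}\,\mathrm{Sc}(P_0)$, which is invertible.

On the Euclidean unit sphere, $H=2$ and $\mathring A=0$. Under a variation $v$ of $u$, formula (1) gives $\delta H=-(\Delta_0+2)v$, and hence $\delta E=-\Delta_0(\Delta_0+2)v$. If $\lambda$ also varies, by $\mu$, then
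$$\delta G=2\Delta_0(\Delta_0+2)v+4\mu. \tag{7}$$
Write $v=c+b\cdot q+w$, where $c$ is constant and $w$ contains only spherical harmonics of degree $\ell\ge2$. The second diagonal block is
$$(v,\mu)\longmapsto\big(2\Delta_0(\Delta_0+2)w+4\mu,\ \ 8\pi c,\ \ 4\pi b\big). \tag{8}$$
The operator $\Delta_0(\Delta_0+2)$ multiplies harmonics of degree $\ell$ by $(\ell-1)\ell(\ell+1)(\ell+2)$, which is comparable to $\ell^4$ for $\ell\geq2$. So (8) is an isomorphism, and so is $D_z\mathcal F(0,0)$.

**Symmetry.** For $R\in O(3)$, define $\mathcal F^R$ in the same way as $\mathcal F$, using the metric $R^*g_{r,p}$. This metric also satisfies (2), so $\mathcal F^R(r,z)$ is smooth in $(R,r,z)$. The map $R$ is an isometry from $R^*g_{r,p}$ to $g_{r,p}$, and it carries $S_{u\circ R}$ to $S_u$. Therefore
$$\mathcal F(r,p,u,\lambda)=0\quad\Longleftrightarrow\quad\mathcal F^R(r,p,u\circ R,\lambda)=0. \tag{9}$$

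Apply the implicit function theorem to $\mathcal F^R(r,z)=0$, with parameters $(r,R)$ near $(0,I)$. It gives a unique zero in a small ball $\mathcal B$, depending smoothly on $(r,R)$. Let $z(r)$ be the zero for $R=I$.

By (9) and the invariance of $\mathcal B$, the zero for $R$ near $I$ is $(p(r),u_r\circ R,\lambda(r))$. So $(r,R)\mapsto u_r(Rq_0)$ is smooth for each $q_0\in S^2$. Since $R\mapsto Rq_0$ is a submersion, $u_r(q)$ is smooth in $(q,r)$.

Finally, $(-I)^*g_{r,p}=g_{-r,p}$, and the factor $r^2$ in (4) is even. Hence $\mathcal F^{-I}(r,\cdot)=\mathcal F(-r,\cdot)$. By (9), the point $(p(r),u_r\circ(-I),\lambda(r))\in\mathcal B$ is a zero of $\mathcal F(-r,\cdot)$. Uniqueness gives $p(-r)=p(r)$. ∎

## 4. Proof of Theorem 1 (a)–(d)

We decrease $r_0$ when necessary. Define
$$F(q,r)=e_{p(r)}\big(r(1+u_r(q))q\big),\qquad q\in S^2,\ |r|<r_0.$$
For $r>0$, (5) and (6) show that $\Sigma_r=F(S^2,r)$ is an area-constrained Willmore sphere of area $4\pi r^2$. This is (a).

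### The foliation and its regularity

The map $F$ is smooth. It satisfies $F(q,0)=0$ and $\partial_rF(q,0)=p'(0)+q=q$, because $p$ is even. Thus
$$F(q,r)=rq+r^2Z(q,r)$$
with $Z$ smooth on $S^2\times(-r_0,r_0)$. This proves (b).

Put $\Psi(0)=0$ and, for $x\neq0$,
$$\Psi(x)=F\big(x/|x|,|x|\big)=x+|x|^2Z\big(x/|x|,|x|\big).$$
Then $\Psi$ is smooth away from $0$, and $D\Psi(x)=I+O(|x|)$. So $\Psi$ is $C^1$, with $D\Psi(0)=I$. By the inverse function theorem, it is a $C^1$ diffeomorphism from a ball $\{|x|<r_0\}$ onto a neighbourhood $U$ of $P_0$. Hence $F:S^2\times(0,r_0)\to U\setminus\{P_0\}$ is a smooth diffeomorphism.

### The Hawking mass

For $r>0$ we have $W(\Sigma_r)=L(r,z(r))$. Also $\partial_zL(r,z(r))=0$, by (3), (6) and the area constraint. By (4) and Lemma 2,
$$\frac{d}{dr}W(\Sigma_r)=2rK+r^2\partial_rK=-\frac{16\pi}{3}\mathrm{Sc}(P_0)\,r+O(r^2).$$
Integrating from $L(0,0)=16\pi$ gives (c).

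### The index

Since $\Sigma_r$ is critical for (3) with $\lambda=\lambda(r)$, the second variation $Q_r$ can be computed along any variation with the given normal speed. By Lemma 3, each normal speed arises exactly once from the variations
$$t\mapsto\Sigma\big(r,\ p(r)+ta/r,\ u_r+tv\big),\qquad (a,v)\in\mathbb R^3\times X.$$
By (4), with all derivatives taken at $(r,z(r))$,
$$Q_r(a,v)=\partial_p^2K(a,a)+2r\,\partial_p\partial_uK(a,v)+\partial_u^2L(v,v).$$
The integrands of $K$ and $L$ are smooth in the parameters and the 2-jet of $u$, and $z(r)\to0$. So Lemma 2 and (7) give, as $r\to0$ and uniformly in $(a,v)$,
$$Q_r(a,v)=-\frac{8\pi}3\mathrm{Hess}\,\mathrm{Sc}(P_0)(a,a)+2\int_{S^2}v\,\Delta_0(\Delta_0+2)v\,dq+o(1)\big(|a|^2+\|v\|_2^2\big). \tag{10}$$

Write $v=c+w$, with $c$ constant and $w$ containing only harmonics of degree at least $2$. By (2), $\partial_p|S_u|=O(r^2)$. The linearised area constraint therefore reads
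$$8\pi c+o(1)\big(|a|+\|v\|_2\big)=0.$$
It determines $c$ as a linear function of $(a,w)$, with $c=o(1)(|a|+\|w\|_2)$. So $(a,w)$ are free coordinates on the constraint space, and there (10) holds with $w$ in place of $v$. The eigenvalues listed after (8) give
$$2\int_{S^2} w\,\Delta_0(\Delta_0+2)w\,dq\ge\tfrac12\|w\|_2^2.$$

Split $\mathbb R^3=T_+\oplus T_-$ into the positive and negative spectral subspaces of $\mathrm{Hess}\,\mathrm{Sc}(P_0)$, so that $\dim T_+=k$. For small $r$, the form $Q_r$ is negative definite on $\{a\in T_+,\ w=0\}$, which has dimension $k$. It is positive definite on $\{a\in T_-\}$, which has codimension $k$. Hence its index is $k$, proving (d).

## 5. Proof of Theorem 1 (e)

We use the following result. The energy in [LM] is one quarter of ours, and the rescaling is described in Section 2 of that paper.

**Theorem 5** (Laurain–Mondino [LM, Theorem 1.2]). *Let $\Gamma_j$ be immersed area-constrained Willmore spheres of area $4\pi r_j^2$ in a Riemannian 3-manifold. Suppose they converge to a point $P$ in Hausdorff distance and $\limsup W(\Gamma_j)<32\pi$. Write $\Gamma_j$ in normal coordinates centred at suitable points $\bar p_j\to P$, and dilate by $1/r_j$. Then a subsequence converges smoothly, after reparametrisation, to a round sphere in $\mathbb R^3$.*

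We also need an elementary area bound. Let $B_\rho$ be the ball of small radius $\rho$ about $P_0$. On any closed immersed surface $\Gamma\subset B_\rho$, the position field $x$ satisfies $\operatorname{div}_\Gamma x=2+O(\rho^2)\ge1$. So
$$|\Gamma|\le\int_\Gamma\operatorname{div}_\Gamma x\,d\sigma=\int_\Gamma H\,g(x,n)\,d\sigma\le\rho\,W(\Gamma)^{1/2}|\Gamma|^{1/2},$$
that is,
$$|\Gamma|\le\rho^2\,W(\Gamma). \tag{11}$$

**Proposition 6.** *For each $\eta>0$ there is $\rho>0$ such that every immersed area-constrained Willmore sphere in $B_\rho$ with $W\le32\pi-\eta$ is one of the leaves $\Sigma_r$.*

*Proof.* Otherwise there are such spheres $\Gamma_j$ converging to $P_0$, none of which is a leaf. Write $|\Gamma_j|=4\pi r_j^2$. By (11), $r_j\to0$. Pass to the subsequence given by Theorem 5. Then $\Gamma_j$ lies within distance $O(r_j)$ of $\bar p_j$.

Let $p_j$ minimise $p\mapsto\int_{\Gamma_j}d(p,y)^2\,d\sigma(y)$ over a fixed small closed ball about $P_0$. Comparison with a point of $\Gamma_j$ gives $d(p_j,\Gamma_j)\le\operatorname{diam}\Gamma_j$. Hence $d(p_j,\bar p_j)=O(r_j)$, and $p_j$ is an interior minimum for large $j$. The gradient of $\frac12d(\cdot,y)^2$ at $p$ is $-\exp_p^{-1}y$, so
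$$\int_{\Gamma_j}e_{p_j}^{-1}(y)\,d\sigma(y)=0. \tag{12}$$

The maps $\Theta_j=e_{p_j}^{-1}\circ e_{\bar p_j}$ converge smoothly to the identity near $0$, and $\Theta_j(0)=O(r_j)$. Along a subsequence, the maps $x\mapsto r_j^{-1}\Theta_j(r_jx)$ therefore converge smoothly on bounded sets to a translation. So $r_j^{-1}e_{p_j}^{-1}(\Gamma_j)$ also converges smoothly to a round sphere. The limit has area $4\pi$, and its centre is $0$ by (12). It is therefore $S^2$.

It follows that, for large $j$, we have $\Gamma_j=\Sigma(r_j,p_j,u_j)$ with $u_j\to0$ in $C^\infty$. On $S_{u_j}$, in the metric $g_{r_j,p_j}$, we have $E\to0$ and $H\to2$. So the multipliers $\lambda_j=E/H$ tend to $0$.

By (6), the definition of $r_j$, and (12), the point $(p_j,u_j,\lambda_j)$ is a zero of $\mathcal F(r_j,\cdot)$. It lies in $\mathcal B$ for large $j$. Proposition 4 then gives $\Gamma_j=\Sigma_{r_j}$, a contradiction. ∎

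To deduce (e), we check that the small leaves of the other foliation lie near $P_0$. Let $F':S^2\times(0,r_1)\to V\setminus\{P_0\}$ parametrise that foliation, and put $\eta=32\pi-\sup_r W(\Sigma'_r)$. Choose $\rho$ so small that (11) and Proposition 6 apply, $\overline B_\rho\subset V$, and $8\rho^2<r_1^2$.

The compact set $\partial B_\rho$ lies in $C=F'(S^2\times[s,t])$ for some $0<s<t<r_1$. The sets
$$V_-=F'\big(S^2\times(0,s)\big),\qquad V_+=F'\big(S^2\times(t,r_1)\big)$$
are connected and miss $\partial B_\rho$. So each lies either inside or outside $B_\rho$.

By (11), a leaf $\Sigma'_r\subset B_\rho$ has $r^2\le8\rho^2$. Since $8\rho^2<r_1^2$, the set $V_+$ lies outside. The compact set $C$ omits $P_0$, so it cannot contain $B_\rho\setminus\{P_0\}$. Hence $V_-$ lies inside.

By Proposition 6, each $\Sigma'_r$ with $r<s$ is a leaf of our foliation. Comparing areas gives $\Sigma'_r=\Sigma_r$. This completes the proof of Theorem 1. ∎

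## 6. Addendum: multiplicity

This section is not needed for Theorem 1. It shows that the same equations, with $p$ left as a parameter, give the companion result [IMM, Theorem 1.2].

**Proposition 7.** *Let $M$ be closed and connected, and let $r>0$ be small. The number of area-constrained Willmore spheres of area $4\pi r^2$ is at least the minimal number of critical points of a smooth function on $M$.*

By Lusternik–Schnirelmann theory and [GG], this number is at least $2$, $3$ or $4$ according as $\pi_1(M)$ is trivial, free and non-trivial, or not free.

*Proof.* Near an arbitrary point of $M$, drop the first component of $\mathcal F$ and treat $p$ as a parameter. Since (8) is an isomorphism, the proof of Proposition 4 gives a unique small solution $(u,\lambda)$ of the remaining equations. It is smooth in $(r,p,q)$ and vanishes at $r=0$.

A change of frame replaces $g_{r,p}$ by some $R^*g_{r,p}$. By (9), the resulting surface $\Sigma_{r,p}$ is therefore independent of the frame. By compactness, $p\mapsto W(\Sigma_{r,p})$ is a smooth function on all of $M$ for small $r>0$.

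Consider the first variation of (3) at a critical point of this function. It vanishes on the speeds $r\omega v$, $v\in X$, because $\Pi G=0$. Since the area does not depend on $p$, it also vanishes on the speeds $\psi_a+r\omega\,(\partial_pu)a$ obtained by moving $p$. With $a$ expressed in the frame at $p$, these tend uniformly to $a\cdot q$ as $r\to0$. As in Lemma 3, the two families span $C^\infty(S^2)$. So $\Sigma_{r,p}$ is area-constrained Willmore.

Finally, the surface $\Sigma_{r,p}$ determines $p$. Indeed, $p$ lies in the ball of radius $2r$ about any point of the surface. On this convex ball, $\int_{\Sigma_{r,p}}d(\cdot,y)^2\,d\sigma(y)$ is strictly convex, and $p$ is its critical point because the last component of (5) vanishes. ∎
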